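# Least Counterexamples and the Equivalence Problem for Probabilistic Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer, Murawski, Ouaknine, Wachter and Worrell proved that equivalence of probabilistic automata can be decided, and a counterexample found, in randomised **NC**. In this paper we give a simpler proof, which needs no randomness. It rests on one observation: the matrix of a factor of the least counterexample is never a linear combination of matrices of smaller words. First, we deduce that the least counterexample can be computed in deterministic **NC**. Second, we derive their theorem on cost automata. Finally, we use the same observation to reprove that equivalence of probabilistic visibly pushdown automata is logspace equivalent to arithmetic circuit identity testing, without product automata or sums of squares.

## 1 Introduction

Two probabilistic automata [13] are equivalent when they agree on the acceptance probability of every word. Equivalence is decidable in polynomial time [15, 18] and indeed in **NC** [19]. In verification one also wants a word on which inequivalent automata disagree. The main theorem of Kiefer, Murawski, Ouaknine, Wachter and Worrell [9, Theorem 3] provides such a word in **RNC**. Their proof bounds the length of a counterexample, isolates one by the Isolating Lemma [12], encodes the automaton as a univariate polynomial, and recovers each letter by perturbing the random weights. Whether randomness is necessary was left open in [9], and again in [10] and [8].

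In Section 3 we prove this theorem with a deterministic procedure. We keep a set of words, and repeatedly form all pairwise concatenations and delete each word whose matrix depends linearly on those of smaller words. No factor of the least counterexample is ever deleted. This one fact gives both correctness and the bound on the number of rounds. There is no probabilistic analysis, no polynomial arithmetic and no separate stage for extracting letters.

The closest earlier work is that of Arvind, Joglekar and Srinivasan [5, Proposition 2]. They decide identity of noncommutative branching programs in $\mathbf{NC}^3$ by recursively multiplying bases of matrix spaces, and the doubling scheme is theirs. They do not discuss counterexamples, although labelling their bases with words would produce one. We replace their invariant about spans, and the separate length bound needed to apply it to automata, by an argument about a single word. This argument identifies the output as the least counterexample and carries over to pushdown automata. Exchange arguments of this kind are familiar from normal words in associative algebras [6] and from basis isolation [1].

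Our procedure has depth $O(\log^3)$ in the input size. The theorem of [9] does not specify an exponent, but the procedure behind it has depth $O(\log^2)$. For completeness, Appendix A recovers that bound by a short randomised argument, which the rest of the paper does not use.

In Section 4 we treat cost automata [9, Theorem 6 and Corollary 7]. As in [9], we substitute random numbers for the counter variables. An adjugate matrix lets us work with polynomials throughout, so no poles arise.

In Section 5 we treat visibly pushdown automata [4]. The reductions to identity testing in [9, 11] sum the squared weights of exponentially many inputs by means of a product automaton. We instead write down one matrix recurrence with indeterminate coefficients, in the spirit of universal circuits [14], and specialise it to the least counterexample. That counterexamples have few distinct subterms is known for tree automata [17]; see also [11].

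All upper bounds are proved for $\mathbb{Q}$-weighted automata, of which probabilistic automata are a special case. Two proofs are deferred to appendices.

## 2 Preliminaries

### 2.1 Complexity Classes

A function is in $\mathbf{NC}^k$ if it is computed by logspace-uniform Boolean circuits of polynomial size and depth $O(\log^k)$ in the input size. The union of these classes is **NC**, and **RNC** also allows random bits. Rationals are given as pairs of binary integers. We use the standard facts that the product of a list of rational matrices, and the determinant and rank of a rational matrix, are computable in $\mathbf{NC}^2$ [7, 2].

### 2.2 Polynomials and Sequence Spaces

The Schwartz–Zippel lemma [16, 20] states that a non-zero polynomial in $\mathbb{Q}[x_1,\dots,x_s]$ of total degree at most $d$ vanishes on at most a fraction $d/T$ of the points of $\{1,\dots,T\}^s$.

The absolutely summable functions $f:\mathbb{Z}^s\to\mathbb{R}$ form a commutative Banach algebra $\ell_1(\mathbb{Z}^s)$ under convolution, with $\|f\|=\sum_{\boldsymbol v}|f(\boldsymbol v)|$. We identify its finitely supported elements with Laurent polynomials in $x_1,\dots,x_s$. For a square matrix $X$ over this algebra put $\|X\|=\max_i\sum_j\|X_{ij}\|$. If $\|X\|<1$, then $\sum_{k\ge0}X^k$ converges to the inverse of $I-X$.

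## 3 Weighted Automata

A *weighted automaton* $\mathcal A=(n,\Sigma,M,\alpha,\eta)$ over a field $\mathbb F$ has a matrix $M(\sigma)\in\mathbb F^{n\times n}$ for each $\sigma\in\Sigma$, a row vector $\alpha\in\mathbb F^n$ and a column vector $\eta\in\mathbb F^n$. We put $M(\sigma_1\cdots\sigma_k)=M(\sigma_1)\cdots M(\sigma_k)$ and $\mathcal A(w)=\alpha M(w)\eta$. A *witness* is a word $w$ with $\mathcal A(w)\ne0$, and $\mathcal A$ is *zero* if it has no witness.

Given automata $\mathcal B$ and $\mathcal C$, take their disjoint union and negate the initial weights of $\mathcal C$. The resulting automaton assigns $\mathcal B(w)-\mathcal C(w)$ to each word $w$, so its witnesses are the counterexamples to equivalence. The same construction applies in Sections 4 and 5. It therefore suffices to find witnesses.

Order words by length, and words of equal length lexicographically. This is a well-order, and $v<u$ implies $xvy<xuy$. A *factor* of $w$ is a word $u$, possibly empty, such that $w=xuy$ for some $x$ and $y$.

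**Proposition 1.** *Let $w$ be the least witness of an $n$-state automaton over a field. Then*

$$M(u)\notin\operatorname{span}\{M(v):v<u\}\qquad\text{for every factor }u\text{ of }w.$$

*In particular, $|w|<n^2$.*

*Proof.* Write $w=xuy$. The linear form $X\mapsto\alpha M(x)\,X\,M(y)\eta$ is non-zero at $M(u)$. It vanishes at $M(v)$ for every $v<u$, because $xvy<w$. This proves the first claim. It follows that the $|w|+1$ prefixes of $w$ have linearly independent matrices, so $|w|+1\le n^2$. ∎

Now let $\mathbb F=\mathbb Q$. For a finite set $S$ of words define

$$\operatorname{red}(S)=\bigl\{u\in S: M(u)\notin\operatorname{span}\{M(v):v\in S,\ v<u\}\bigr\}.$$

The procedure computes

$$S_0=\Sigma\cup\{\varepsilon\},\qquad S_{k+1}=\operatorname{red}(\{uv:u,v\in S_k\})$$

up to $K=\lceil 2\log_2 n\rceil$. It returns the least witness in $S_K$, and answers "zero" if there is none.

This answer is clearly correct when $\mathcal A$ is zero. Otherwise let $w$ be the least witness. We claim that *$S_k$ contains every factor of $w$ of length at most $2^k$*. This holds for $k=0$. A factor of length at most $2^{k+1}$ is the concatenation of two factors of length at most $2^k$, and by Proposition 1 it is not deleted by $\operatorname{red}$. The claim follows by induction. Since $|w|<n^2\le2^K$, we have $w\in S_K$, and the procedure returns $w$.

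For the complexity, note that the words of $\operatorname{red}(S)$ have linearly independent matrices, so there are at most $n^2$ of them. Each round thus handles polynomially many words, of length at most $2^K\le2n^2$. We compute their matrices in parallel. Viewing these as vectors in $\mathbb Q^{n^2}$, we keep $u$ exactly when the matrices of the candidates $v\le u$ have greater rank than those of the candidates $v<u$. Each round is in $\mathbf{NC}^2$, as is the final test, and there are $O(\log n)$ rounds. We have proved:

**Theorem 2.** *There is a deterministic $\mathbf{NC}^3$ procedure, and hence an **RNC** procedure, that decides whether two $\mathbb Q$-weighted automata are equivalent and, if they are not, outputs the least word on which they differ.*

## 4 Weighted Cost Automata

A *$\mathbb Q$-weighted cost automaton* $\mathcal A=(n,s,\Sigma,M,\alpha,\eta)$ has $s$ counters and may have $\varepsilon$-transitions. Each transition carries a rational weight $q$ and a cost vector $\boldsymbol v\in\{-1,0,1\}^s$, which we record as the term $q\,x_1^{v_1}\cdots x_s^{v_s}$. Thus $M(\sigma)$ is an $n\times n$ matrix of Laurent polynomials for each $\sigma\in\Sigma\cup\{\varepsilon\}$. As in [9] we require $\|M(\varepsilon)\|<1$. With $E=(I-M(\varepsilon))^{-1}$, the semantics is

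$$\mathcal A(\sigma_1\cdots\sigma_k)=\alpha\,E\,M(\sigma_1)\,E\cdots M(\sigma_k)\,E\,\eta\ \in\ \ell_1(\mathbb Z^s).$$

The value of this series at $\boldsymbol v$ is the total weight of the runs with cumulative cost $\boldsymbol v$. Witnesses and equivalence are defined as before.

**Theorem 3.** *Equivalence of $\mathbb Q$-weighted cost automata is decidable in **RNC**, and hence in randomised polynomial time.*

*Proof.* Put $y=x_1\cdots x_s$ and $P=y(I-M(\varepsilon))$, and let $J$ be the adjugate of $P$. The entries of $P$ and of $yM(\sigma)$ are polynomials of degree at most $2s$, so those of $J$ have degree at most $2s(n-1)$. Since $P$ is invertible over $\ell_1(\mathbb Z^s)$, the element $\delta=y^{-1}\det P$ is a unit of that algebra, and $J=\delta E$.

Let $\mathcal B$ be the weighted automaton over the field $\mathbb Q(x_1,\dots,x_s)$ with initial vector $\alpha J$, transition matrices $yM(\sigma)J$ for $\sigma\in\Sigma$, and final vector $\eta$. Then $\mathcal B(w)$ is a polynomial of degree at most $2sn(|w|+1)$, and

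$$\mathcal B(w)=\delta\,(y\delta)^{|w|}\,\mathcal A(w).$$

So $\mathcal A$ and $\mathcal B$ have the same witnesses. If there is one, then by Proposition 1 there is one for which $\mathcal B(w)$ has degree at most $d=2sn^3$.

Let $T$ be the least power of two greater than $2d$, and draw $\boldsymbol r$ uniformly from $\{1,\dots,T\}^s$. Substituting $\boldsymbol r$ into $\mathcal B$ gives a $\mathbb Q$-weighted automaton $\mathcal B_{\boldsymbol r}$. It is computable in **NC**, because $J(\boldsymbol r)$ is the adjugate of the rational matrix $P(\boldsymbol r)$. Every witness of $\mathcal B_{\boldsymbol r}$ is a witness of $\mathcal A$. Conversely, if $\mathcal A$ is non-zero, then by the Schwartz–Zippel lemma $\mathcal B_{\boldsymbol r}$ is non-zero with probability at least $1/2$. Now apply Theorem 2 to $\mathcal B_{\boldsymbol r}$. ∎

**Corollary 4.** *When the number of counters is fixed, equivalence of $\mathbb Q$-weighted cost automata is decidable in **NC**, and hence in deterministic polynomial time.*

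*Proof.* Try all $T^s$ points $\boldsymbol r$ in parallel. ∎

## 5 Pushdown Automata and Arithmetic Circuits

The alphabet of a *visibly pushdown automaton* (VPA) is partitioned into internal letters, calls and returns. The *well-matched* words are generated by

$$W\to\varepsilon\mid aW\mid cWrW,$$

where $a$ ranges over internal letters, $c$ over calls and $r$ over returns.

A $\mathbb Q$-weighted VPA $\mathcal A$ with $n$ states has initial and final vectors $\alpha,\eta$ and a stack alphabet $\Gamma$. Its $n\times n$ transition matrices are $M(a)$ for reading $a$, $M(c,\gamma)$ for reading $c$ and pushing $\gamma$, and $M(r,\gamma)$ for reading $r$ and popping $\gamma$. Write $\Phi_{c,r}(X)=\sum_{\gamma\in\Gamma}M(c,\gamma)\,X\,M(r,\gamma)$. For well-matched $u$ and $v$ set

$$M(\varepsilon)=I,\qquad M(av)=M(a)M(v),\qquad M(curv)=\Phi_{c,r}(M(u))\,M(v).\tag{1}$$

Then $M(w)_{ij}$ is the total weight of the runs on $w$ from state $i$ to state $j$, and $\mathcal A(w)=\alpha M(w)\eta$. Witnesses and equivalence refer to well-matched words only.

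An *arithmetic circuit* has inputs labelled by $0$, $1$ or variables, and binary gates $+$, $-$ and $*$. The problem **ACIT** asks whether a given circuit computes the zero polynomial.

**Proposition 5.** ***ACIT** reduces in logarithmic space to equivalence of probabilistic VPA.*

The proof is in Appendix B. For the converse we repeat the argument of Proposition 1.

**Proposition 6.** *The least witness $w$ of an $n$-state weighted VPA has at most $n^2$ distinct well-matched factors.*

*Proof.* Write $w=xuy$ with $u$ well-matched. For every well-matched $v$ the word $xvy$ is well-matched, and a run on $v$ neither reads nor changes the stack left by $x$. Splitting runs at the two ends of $v$ therefore gives $\mathcal A(xvy)=\sum_{i,j}\lambda_{ij}M(v)_{ij}$, where the $\lambda_{ij}$ do not depend on $v$. This linear form is non-zero at $M(u)$ and vanishes at $M(v)$ for all well-matched $v<u$. Hence the matrices of the distinct well-matched factors of $w$ are linearly independent. ∎

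**Proposition 7.** *Equivalence of $\mathbb Q$-weighted VPA reduces in logarithmic space to **ACIT**.*

*Proof.* Let $\mathcal A$ be the difference automaton, with $n$ states. Put $X_1=I$ and, for $2\le k\le n^2$,

$$X_k=\sum_{j<k}\Bigl(\sum_a y_{k,j,a}\,M(a)+\sum_{i<k}\sum_{c,r}z_{k,j,i,c,r}\,\Phi_{c,r}(X_i)\Bigr)X_j,$$

where the $y$'s and $z$'s are distinct variables. We show that $\mathcal A$ is zero if and only if the polynomial $p=\alpha(X_1+\dots+X_{n^2})\eta$ is zero.

By (1) and induction, each $X_k$ is a linear combination, with polynomial coefficients, of matrices $M(v)$ with $v$ well-matched. So $p=0$ if $\mathcal A$ is zero.

Otherwise let $\varepsilon=u_1<\dots<u_h=w$ be the well-matched factors of the least witness. By Proposition 6, $h\le n^2$. For $2\le k\le h$, the word $u_k$ has the form $au_j$ or $cu_iru_j$ with $i,j<k$. For each such $k$ set the corresponding variable to $1$, and set all remaining variables to $0$. Then $X_k$ evaluates to $M(u_k)$ for $k\le h$ and to $0$ for $k>h$. Thus $p$ evaluates to $\sum_{k\le h}\mathcal A(u_k)=\mathcal A(w)\ne0$.

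The recurrence describes a circuit for $p$ whose gates are indexed by a fixed number of polynomially bounded counters, so it can be written out in logarithmic space. To obtain integer constants, first multiply every weight of $\mathcal A$ by the product $D$ of all denominators. This multiplies $\mathcal A(w)$ by $D^{|w|+2}$ and so preserves witnesses. Each new weight is a product of integers from the input, which a subcircuit computes from their binary digits. ∎

Propositions 5 and 7 together give:

**Theorem 8.** *Equivalence of probabilistic VPA, equivalence of $\mathbb Q$-weighted VPA, and **ACIT** are logspace equivalent.*

## A A Variant of the Procedure of Section 3

The following proof combines the sum of squares of [19] with a numerical form of the threshold argument of [12]. It needs only products of rational matrices.

**Proposition 9.** *There is a randomised $\mathbf{NC}^2$ procedure that decides without error whether a $\mathbb Q$-weighted automaton is zero and, if it is not, outputs a witness with probability at least $1/2$.*

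*Proof.* Add to $\Sigma$ a padding letter with matrix $I$, to be erased from the output. By Proposition 1 we need only consider words of length exactly $\ell=n^2$. Let $N$ be the least power of two greater than $\ell|\Sigma|$. For each position $i$ and letter $\sigma$, draw $t_{i\sigma}$ independently and uniformly from $\{1,\dots,2N\}$. Give the word $u=\sigma_1\cdots\sigma_\ell$ the *mass* $\mathcal A(u)^2\prod_i N^{t_{i\sigma_i}}$. With $\otimes$ denoting the Kronecker product, the total mass is

$$Z=(\alpha\otimes\alpha)\prod_{i=1}^{\ell}\Bigl(\sum_\sigma N^{t_{i\sigma}}\,M(\sigma)\otimes M(\sigma)\Bigr)(\eta\otimes\eta).$$

Retaining only the summand $\sigma$ in the $i$-th factor gives the mass $Z_{i\sigma}$ of the words with $\sigma$ in position $i$. All these numbers are computable in $\mathbf{NC}^2$, and $Z=0$ exactly when $\mathcal A$ is zero. If $Z>0$, output a word whose $i$-th letter maximises $Z_{i\sigma}$ for each $i$.

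Call $(i,\sigma)$ *light* if $Z_{i\sigma}<Z/N$ and *heavy* if $Z_{i\sigma}>Z/2$. Fix all random choices except $t=t_{i\sigma}$. Then $Z_{i\sigma}=pN^t$ and $Z=pN^t+q$, with constants $p,q\ge0$ that are not both zero. The pair is neither light nor heavy only if $q/(N-1)\le pN^t\le q$, which holds for at most one $t$. So with probability at least $1/2$ every pair is light or heavy.

In that event, the words using some light pair have total mass less than $Z$. Hence some witness uses only heavy pairs. A heavy letter is the unique maximiser at its position, so this witness is the output. ∎

## B Proofs of Section 5

**Proof of Proposition 5.** We first recall the normal form of [3]. A circuit with $m$ gates and variables among $x_1,\dots,x_m$ computes a polynomial of degree at most $2^m$ whose coefficients have absolute sum at most $2^{2^m}$. Put $D=2^{m+1}$. The substitution $x_i=z^{D^{i-1}}$ keeps distinct monomials distinct. The further substitution $z=2^D$ preserves non-zeroness, since $2^D$ exceeds the absolute value of every coefficient. The resulting numbers $2^{D^i}$ are obtained by repeated squaring. Now represent each gate as the difference of two subtraction-free gates. In logarithmic space we have reduced **ACIT** to deciding whether two gates $g_1,g_2$ of a variable-free $\{+,*\}$-circuit have equal values.

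As in [9], we simulate sums by random choices and products by the stack. We may assume that the inputs are exactly two gates, $\mathbf 0$ and $\mathbf 1$. The identities

$$h+h'=h\cdot\mathbf 1+h'\cdot\mathbf 1,\quad h*h'=h\cdot h'+\mathbf 0\cdot\mathbf 0,\quad \mathbf 1=\mathbf 1\cdot\mathbf 1+\mathbf 0\cdot\mathbf 0,\quad \mathbf 0=\mathbf 0\cdot\mathbf 0+\mathbf 0\cdot\mathbf 0$$

put every gate in the form $g=h_1h_1'+h_2h_2'$. Let $\mathrm{val}_0(g)$ be $1$ for $g=\mathbf 1$ and $0$ otherwise, and define

$$\mathrm{val}_{k+1}(g)=\sum_{i=1,2}\mathrm{val}_k(h_i)\,\mathrm{val}_k(h_i').$$

By induction, $\mathrm{val}_k(g)$ is the value of $g$ whenever $g$ has height at most $k$. Let $d$ be the number of gates.

The VPA has one call $c$ and one return $r$. Its states are a rejecting sink and the pairs $(g,k)$ with $0\le k\le d$. These pairs also serve as stack symbols. The only final state is $(\mathbf 1,0)$, and the transitions are as follows.

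- On reading $c$ in state $(g,k+1)$, choose $i\in\{1,2\}$ uniformly, push $(h_i',k)$ and move to $(h_i,k)$.
- On reading $r$ in state $(\mathbf 1,0)$, pop a state and move to it.
- In all other cases, move to the sink.

Let $f_{g,k}(w)$ be the probability of accepting the well-matched word $w$ from $(g,k)$. Then $f_{g,0}(\varepsilon)=\mathrm{val}_0(g)$, and $f_{g,0}$ vanishes on all other words. Moreover $f_{g,k+1}(\varepsilon)=0$. Since only the final state can read $r$ without entering the sink,

$$f_{g,k+1}(curv)=\tfrac12\sum_{i=1,2}f_{h_i,k}(u)\,f_{h_i',k}(v).$$

Put $w_0=\varepsilon$ and $w_{k+1}=cw_krw_k$. By induction, $f_{g,k}(w_k)=\mathrm{val}_k(g)/2^{2^k-1}$, and $f_{g,k}$ vanishes elsewhere. Thus the automata with initial states $(g_1,d)$ and $(g_2,d)$ are equivalent if and only if $g_1$ and $g_2$ have the same value. Both can be constructed in logarithmic space. ∎
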